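\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\wedgep}{\mathsf{\Lambda}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\sho}{\mathscr{O}}
\newcommand{\shu}{\mathscr{U}}
\newcommand{\sht}{\mathscr{T}}
\newcommand{\shk}{\mathscr{K}}
\newcommand{\Ku}{\mathbf{Ku}}
\newcommand{\Db}{\mathbf{D}^b}
\newcommand{\Num}{\mathsf{N}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Inf}{\mathsf{Inf}}
\newcommand{\Forg}{\mathsf{Forg}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\grp}{\widetilde{\mathrm{GL}}{}^+(2,\br)}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
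\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[EPW varieties as moduli spaces in every dimension]{EPW varieties as moduli spaces on GM varieties of every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F08 14J42 14J45}
\keywords{Gushel--Mukai varieties, EPW sextics, EPW cubes, moduli spaces, derived categories}

\begin{document}

\begin{abstract}
We prove that the double EPW sextic, the double dual EPW sextic and the double EPW cube of any strongly smooth Gushel--Mukai variety of even dimension are moduli spaces of semistable objects in its Kuznetsov component, whether or not they are smooth. In odd dimension, the corresponding moduli spaces are the two double EPW surfaces and the double EPW threefold. We also prove a conjecture of Liu and Zhang on the numerical action of the duality between Kuznetsov components.
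\end{abstract}

\maketitle

\section{Introduction}
Liu and Zhang \cite{LZ25} showed that the double dual EPW sextic of a strongly smooth Gushel--Mukai (GM) surface is a Bridgeland moduli space on that surface. This article extends their theorem to six double EPW varieties and to GM varieties of every dimension, with no genericity assumption.

We work over $\bc$. All GM varieties are strongly smooth, which in dimension at least three just means smooth. Equivalences are of Fourier--Mukai type, stability conditions are numerical, and the phase is fixed in each moduli space.

\subsection{GM pairs and EPW varieties}
Every ordinary GM variety is the ramification divisor of a special one, called its opposite. A \emph{GM pair} $(X^-,X^+)$ consists of two opposite GM varieties, with $X^-$ of odd and $X^+$ of even dimension. The possible dimensions are
$$(3,2),\quad(3,4),\quad(5,4),\quad(5,6),$$
and each GM variety belongs to exactly one pair.

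Both members determine the same Lagrangian subspace $A\subset\wedgep^3V_6$, which has no decomposable vectors \cite{DK18}. It defines stratifications $Y_A^{\geq k}\subset\bp(V_6)$, $Y_{A^\perp}^{\geq k}\subset\bp(V_6^\vee)$ and $Z_A^{\geq k}\subset\Gr(3,V_6)$, whose strata have natural double covers \cite{OG06,IKKR19,DK20}. We consider the \emph{double EPW sextics} $\tilde Y_A^{\geq1}$ and $\tilde Y_{A^\perp}^{\geq1}$, the \emph{double EPW cube} $\tilde Z_A^{\geq2}$, the \emph{double EPW surfaces} $\tilde Y_A^{\geq2}$ and $\tilde Y_{A^\perp}^{\geq2}$, and the \emph{double EPW threefold} $\tilde Z_A^{\geq3}$. Each of them can be singular.

\subsection{Kuznetsov components and the equivariant structure}
The \emph{Kuznetsov component} of a GM variety $X$ of dimension $n$ is defined by
$$\Db(X)=\langle\Ku(X),\sho,\shu^\vee,\dots,\sho(n-3),\shu^\vee(n-3)\rangle,$$
where $\shu$ is the tautological bundle of rank two. For a surface it is $\Db(X)$.

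Each of $\Ku(X^-)$ and $\Ku(X^+)$ carries an involution $\Pi$ and is the equivariant category of the other. This gives functors
$$\Inf\colon\Ku(X^-)\to\Ku(X^+)\quad\textup{and}\quad\Forg\colon\Ku(X^+)\to\Ku(X^-).$$
The lattice $\Num(\Ku(X^-))$ has an orthonormal basis $\kappa_1,\kappa_2$ for the pairing $\langle-,-\rangle=-\chi(-,-)$. It is determined up to signs by $|\rank\kappa_2|=2|\rank\kappa_1|$. We put $v_i=\Inf(\kappa_i)$.

Both categories have a $\Pi$-invariant stability condition, unique up to $\grp$. We write $\M^-(\kappa)$ and $\M^+(v)$ for the resulting moduli spaces of semistable objects. When $X^+$ is a surface $(S,H)$, these are the stability conditions $\sigma_X$ and $\sigma_S$ of \cite{LZ25}, and $v_1=(1,0,-1)$, $v_2=(-2,H,-2)$.

\subsection{Main results}

\begin{theorem}\label{main}
Let $(X^-,X^+)$ be any GM pair and let $A$ be its Lagrangian. Then the following moduli spaces are isomorphic, as schemes, to the indicated varieties.
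$$\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c}
\kappa&\M^+(\Inf\,\kappa)&\M^-(\kappa)\\ \hline
\kappa_1&\tilde Y^{\geq1}_{A^\perp}&\tilde Y^{\geq2}_{A^\perp}\\
\kappa_2&\tilde Y^{\geq1}_{A}&\tilde Y^{\geq2}_{A}\\
\kappa_1\pm\kappa_2&\tilde Z^{\geq2}_{A}&\tilde Z^{\geq3}_{A}
\end{array}$$
In the middle column, $\Pi$ acts as the covering involution and the Bayer--Macr\`i class is a positive multiple of the hyperplane class. The morphism $\M^-(\kappa)\to\M^+(\Inf\,\kappa)$ induced by $\Inf$ is the natural double cover of the fixed locus $Y^{\geq2}_{A^\perp}$, $Y^{\geq2}_A$ or $Z^{\geq3}_A$.
\end{theorem}

The following cases were known.
\begin{itemize}
\item When $X^+$ is a surface, the first row is \cite[Theorem 1.1 and Corollary 1.3]{LZ25}. The entry $\tilde Y_A^{\geq1}$ is \cite[Proposition 1.2]{LZ25} provided that it is smooth, and the rest of the second row is obtained there conditionally. General surfaces were studied earlier in \cite{Liu26}.
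\item When $X^+$ is a very general fourfold, the middle column is due to \cite{PPZ22,GLZ24,KKM24}, and we use this as an input. Li Bassi \cite[Theorem 1.1]{LB26} recently realized each \emph{smooth} double EPW sextic of an ordinary fourfold as a moduli space.
\item When $X^-$ is a threefold, the entry $\tilde Y^{\geq2}_{A^\perp}$ follows from \cite{JLLZ24,DK24}, as observed in \cite{LZ25}.
\end{itemize}
The arguments in \cite{LZ25,LB26} for smooth double sextics rely on the Torelli theorem for hyperk\"ahler manifolds. Theorem~\ref{main} includes all singular double sextics and all double cubes. To our knowledge, the entry $\tilde Z_A^{\geq3}$ is new even for general $A$. Strong smoothness cannot be dropped, since $\sigma_S$ does not exist without it (Remark~\ref{sharp}).

\subsection{The duality conjecture}
Kuznetsov and Perry \cite{KP23} proved that GM varieties whose dimensions have the same parity have equivalent Kuznetsov components if their Lagrangians are isomorphic or dual. The numerical action distinguishes the two cases.

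\begin{theorem}\label{duality}
Let $X$ and $X'$ be GM varieties of odd dimensions, with Lagrangians $A$ and $A'$.
\begin{itemize}
\item[(a)] One has $A'\cong A$ if and only if some equivalence $\Ku(X)\cong\Ku(X')$ maps $(\kappa_1,\kappa_2)$ to $(\pm\kappa'_1,\pm\kappa'_2)$.
\item[(b)] One has $A'\cong A^\perp$ if and only if some equivalence $\Ku(X)\cong\Ku(X')$ maps $(\kappa_1,\kappa_2)$ to $(\pm\kappa'_2,\pm\kappa'_1)$.
\end{itemize}
The same holds in even dimensions for equivariant equivalences and the classes $v_1,v_2$.
\end{theorem}

For threefolds, the ``only if'' part of (b) is \cite[Conjecture 1.4]{LZ25}. Liu and Zhang note that it holds when $A\not\cong A^\perp$. They also explain that the general case would follow from a relative form of the duality, which they defer to later work. We follow this strategy, and obtain the relative duality from the categorical joins of \cite{KP21a}.

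\subsection{Strategy}
The duality reduces Theorem~\ref{main} to ordinary threefolds and special fourfolds, where relative moduli spaces are available. We show that $\M^+(\Inf\,\kappa)$ always has canonical singularities. A separatedness argument in the style of Matsusaka and Mumford \cite{MM64} then extends the isomorphism from very general Lagrangians to all of them.

For the last column, one has to recognize one double cover of the fixed locus among many. We show that the modular cover is defined over the function field of the Lagrangian Grassmannian, and that over this field the fixed locus has at most one non-trivial torsion line bundle.

\section{GM varieties and EPW varieties}

\subsection{The Lagrangian of a GM variety}
Fix a five-dimensional space $V_5$ with a volume form and put $V_{10}=\wedgep^2V_5$, so that $\wedgep^3V_5=V_{10}^\vee$. Consider a space $W$ of dimension $n+5\geq7$, a symmetric bilinear form $q$ on $W$, and a linear map $p\colon W\to V_{10}$. Assume that $\ker p$ is zero (the \emph{ordinary} case) or a non-isotropic line (the \emph{special} case). Put
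$$X=\{[w]\in\bp(W)\mid p(w)\wedge p(w)=0,\ q(w,w)=0\}.$$
The equations are indexed by $V_6=V_5\oplus\bc e$, where $e$ corresponds to $q$. In $\wedgep^3V_6=(e\wedge V_{10})\oplus\wedgep^3V_5=V_{10}\oplus V_{10}^\vee$ one defines
\begin{equation}\label{lagrangian}
A=\{(p(w),\xi)\mid w\in W,\ \xi\in V_{10}^\vee,\ \xi\circ p+q(w,-)=0\}.
\end{equation}
Rescaling $e$ rescales the first summand, so signs in this formula do not affect the isomorphism class of $(V_6,V_5,A)$. The map $p$ induces an isomorphism
\begin{equation}\label{kernel}
\ker q\cong A\cap(e\wedge\wedgep^2V_6).
\end{equation}

\begin{theorem}[{\cite[Section 3]{DK18}}]\label{DK}
The subspace $A$ is Lagrangian and independent of the choice of the equation $e\in V_6\setminus V_5$. The scheme $X$ is a strongly smooth GM variety of dimension $n$ if and only if $A$ has no decomposable vectors. Every triple $(V_6,V_5,A)$ without decomposable vectors comes from one ordinary and one special GM variety. They are opposite, of dimensions $5-\ell$ and $6-\ell$, where $\ell=\dim(A\cap\wedgep^3V_5)$.
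\end{theorem}

From now on, $A$ has no decomposable vectors. We call $A$ \emph{very general} if its isomorphism class avoids a countable union of proper closed subsets of the moduli space. We take this union to be stable under $A\mapsto A^\perp$.

\subsection{The EPW strata and their double covers}\label{strata}
We treat the three rows of Theorem~\ref{main} together. To each class $\kappa$ we attach the integer $d=\langle\kappa,\kappa\rangle$, a variety $G$ and a Lagrangian subbundle $\sht\subset\wedgep^3V_6\otimes\sho_G$:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
\kappa&d&x\in G&\sht_x&D_A^{\geq k}\\ \hline
\kappa_1&1&[U_5]\in\bp(V_6^\vee)&\wedgep^3U_5&Y^{\geq k}_{A^\perp}\\
\kappa_2&1&[U_1]\in\bp(V_6)&U_1\wedge\wedgep^2V_6&Y^{\geq k}_A\\
\kappa_1\pm\kappa_2&2&[U_3]\in\Gr(3,V_6)&\wedgep^2U_3\wedge V_6&Z_A^{\geq k}
\end{array}$$
Here $D_A^{\geq k}=\{x\in G\mid\dim(A\cap\sht_x)\geq k\}$, and $D_A^k=D_A^{\geq k}\setminus D_A^{\geq k+1}$. Throughout, $\kappa$ is one of these classes and $v=\Inf(\kappa)$.

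On $D_A^k$ the intersections $A\cap\sht_x$ form a vector bundle $\shk$, and there is an exact sequence
$$0\to\shk\to A\otimes\sho\to\sht^\vee\to\shk^\vee\to0.$$
Since $\det\sht^\vee=\sho(8-2d)$, the line bundle
$$\eta_k=\det\shk^\vee\otimes\sho(d-4)$$
has trivial square. For $k\in\{d,d+1\}$, the variety $\tilde D_A^{\geq k}$ is the normalization of $D_A^{\geq k}$ in the \'etale double cover of $D_A^k$ defined by $\eta_k$; see \cite[Sections 4 and 5]{DK20}.

\begin{theorem}\label{EPW}
The following statements hold.
\begin{itemize}
\item[(a)] The schemes $D_A^{\geq d}$ and $D_A^{\geq d+1}$ are integral and normal, of dimensions $2d+2$ and $d+1$, and each $D_A^k$ is smooth. The set $D_A^{\geq d+2}$ is finite. It is empty for general $A$, but not for every $A$.
\item[(b)] The variety $\tilde D_A^{\geq d}$ is integral and is branched exactly over $D_A^{\geq d+1}$. It is singular exactly over $D_A^{\geq d+2}$, and its singularities are Gorenstein and canonical.
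\item[(c)] For very general $A$, the variety $\tilde D_A^{\geq d}$ is a hyperk\"ahler manifold of $K3^{[d+1]}$-type and Picard rank one, whose only non-trivial automorphism is the covering involution. Moreover $\tilde Y_A^{\geq1}\not\cong\tilde Y_{A^\perp}^{\geq1}$.
\item[(d)] If $Y_A^{\geq1}\cong Y_{A'}^{\geq1}$, then $A\cong A'$.
\end{itemize}
\end{theorem}

For (a) and (b), see \cite{OG13,DK18,DK20} when $d=1$ and \cite{IKKR19,DK20,Ri24} when $d=2$. In particular, small resolutions with trivial canonical bundle are constructed in \cite{OG13,Ri24}. For (c), see \cite{OG06,OG08,IKKR19} and \cite[Section 4]{De22}. In (d) the isomorphism is linear by the Lefschetz theorem, and one applies \cite{OG16}; see also \cite[Appendix B]{DK18}.

\begin{lemma}\label{EPW-family}
Let $(A_t)_{t\in C}$ be a family of Lagrangians over a smooth curve, with trivial determinant bundle. Then the varieties $\tilde D^{\geq d}_{A_t}$, with their involutions and polarizations, are the fibers of a flat projective morphism $\mathcal Y\to C$.
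\end{lemma}

\begin{proof}
Let $\mathcal D^{\geq k}\subset C\times G$ be the relative strata, and define $\mathcal Y\to\mathcal D^{\geq d}$ by the construction above. We have to check that its fibers are normal.

Locally, the strata are the corank loci of a symmetric $10\times10$ matrix of functions, and the cover of $\mathcal D^d$ extracts a square root of the discriminant of its non-degenerate part \cite[Sections 3 and 4]{DK20}. Put $r=10-d$. The universal such cover is
$$\Hom(\bc^{10},\bc^r)/\!\!/\mathrm{SO}(r)\longrightarrow\Hom(\bc^{10},\bc^r)/\!\!/\mathrm{O}(r),$$
whose source is Cohen--Macaulay by the Hochster--Roberts theorem. Its pullback to $C\times G$ and the fibers of this pullback over $C$ have the expected dimension, so they are Cohen--Macaulay. They are regular in codimension one by Theorem~\ref{EPW}(a), hence normal. Thus the pullback agrees \'etale locally with $\mathcal Y$, and the claim follows.
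\end{proof}

\subsection{Torsion line bundles on the generic stratum}
Regard $\LG=\LG(\wedgep^3V_6)$ as a variety over $\bq$. If $A$ is very general, we may assume that $[A]\in\LG(\bc)$ lies over the generic point. Then $A$ and its strata are defined over a subfield $\Bbbk\cong\bq(\LG)$ of $\bc$.

\begin{lemma}\label{torsion}
The torsion subgroup of the Picard group of the $\Bbbk$-variety $D_A^{d+1}$ is generated by $\eta_{d+1}$.
\end{lemma}

\begin{proof}
This variety is the generic fiber over $\LG$ of
$$\mathcal I=\{([A'],x)\in\LG\times G\mid\dim(A'\cap\sht_x)=d+1\}.$$
Sending $([A'],x)$ to $K=A'\cap\sht_x$ maps $\mathcal I$ to the relative Grassmannian $\Gr_G(d+1,\sht)$. The fiber consists of the Lagrangians in $K^\perp/K$ transverse to $\sht_x/K$, so this map is a torsor under a vector bundle. Hence $\mathcal I$ is smooth, with Picard group generated by $\sho(1)$ and $\det\shk$.

The Picard group of the generic fiber is a quotient of that of $\mathcal I$, so it is generated by $\sho(1)$ and $\eta_{d+1}$. The first is ample on a projective variety of positive dimension, and the second is $2$-torsion.
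\end{proof}

\section{Kuznetsov components and their moduli spaces}

\subsection{The involutions}

\begin{theorem}[{\cite{El15}, \cite[Section 8.2]{KP17}, \cite{KP18}, \cite[Section 4]{BP23}}]\label{equivariant}
For a GM pair, each of $\Ku(X^\pm)$ has an $\mathfrak S_2$-action with generator $\Pi$, and is the equivariant category of the other.
\begin{itemize}
\item[(a)] On the special member, $\Pi$ is induced by the covering involution. The Serre functor of $\Ku(X^-)$ is $\Pi[2]$, and that of $\Ku(X^+)$ is $[2]$.
\item[(b)] The two forgetful functors $\Inf$ and $\Forg$ are adjoint on both sides, and both of their compositions are $\mathrm{id}\oplus\Pi$.
\item[(c)] Every equivalence $\Ku(X^-)\cong\Ku(X'^-)$ is equivariant. It induces an equivariant equivalence $\Ku(X^+)\cong\Ku(X'^+)$ compatible with $\Inf$ and $\Forg$.
\end{itemize}
\end{theorem}

Let $j$ be the embedding of the ordinary member into the special one. The functor from the ordinary to the special Kuznetsov component is $j_*(-\otimes\sho(1))$ followed by the projection. So the functor in the other direction is $j^*$ up to a shift. These constructions, and the statements (a) and (b), are valid in families.

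\subsection{The distinguished classes}
Write $h$ for the hyperplane class. On a threefold, the orthonormal basis of $\Num(\Ku(X))$ is given by
$$\ch(\kappa_1)=-1+\tfrac15h^2,\qquad\ch(\kappa_2)=2-h+\tfrac1{12}h^3.$$
On a fourfold, the classes in $\Num(\Ku(X))$ whose Chern characters come from $\Gr(2,V_5)$ form a lattice with an orthogonal basis $\Lambda_1,\Lambda_2$ of classes of square two:
$$\ch(\Lambda_1)=-2+c_2(\shu)-\tfrac1{20}h^4,\qquad\ch(\Lambda_2)=4-2h+\tfrac16h^3.$$
It is all of $\Num(\Ku(X))$ when $X$ is very general. See \cite{KP18,GLZ24} for these facts.

The Kuznetsov component of a fivefold is equivalent to that of a threefold by \cite[Corollary 6.5]{KP23}, so its lattice also has an orthonormal basis. As $\chi$ is symmetric, $\Pi$ acts trivially on $\Num(\Ku(X^-))$. Hence $\Inf$ multiplies the pairing by two.

\begin{lemma}\label{classes}
On a fivefold there is an orthonormal basis $\kappa_1,\kappa_2$ restricting to $\Lambda_1,\Lambda_2$ on every smooth hyperplane section. Its Chern characters are pullbacks of fixed classes on $\Gr(2,V_5)$. On every fourfold one has $v_i=\pm\Lambda_i$.
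\end{lemma}

\begin{proof}
The even rational cohomology of a fivefold $X$ comes from $\Gr(2,V_5)$. So the space $\ch(\Num(\Ku(X))_\bq)$, its pairing and its restriction to a hyperplane section do not depend on $X$. Restriction preserves Kuznetsov components. It doubles the pairing, because it equals $\pm\Inf$ for the ramification divisor of a special fivefold. It therefore maps an orthonormal basis to $\pm\Lambda_1,\pm\Lambda_2$ in some order. This proves the claims for fivefolds and for ordinary fourfolds.

On a special fourfold, the formulas above give $\Forg(\Lambda_i)=\pm2\kappa_i$. Thus $\pm2v_i=\Lambda_i+\Pi\Lambda_i=2\Lambda_i$.
\end{proof}

\subsection{Invariant stability conditions}

\begin{theorem}\label{stability}
The category $\Ku(X^-)$ has a $\Pi$-invariant stability condition. It is unique up to $\grp$, and its central charge $Z$ is injective on $\Num(\Ku(X^-))_\br$.

It induces a $\Pi$-invariant stability condition on $\Ku(X^+)$ with central charge $Z\circ\Forg$, for which $F$ is semistable of phase $\phi$ if and only if $\Forg(F)$ is. Every $\Pi$-invariant stability condition on $\Ku(X^+)$ arises in this way.
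\end{theorem}

For threefolds, existence is proved in \cite{BLMS23,PR23} and uniqueness in \cite{JLLZ24,FP23}. Fivefolds follow by \cite{KP23}, and the second part is in \cite[Section 4]{PPZ26}. By uniqueness and Theorem~\ref{equivariant}(c), an equivalence $\Ku(X^-)\cong\Ku(X'^-)$ identifies the corresponding moduli spaces $\M^\pm$, together with their involutions and the morphisms between them.

\begin{proposition}\label{relative}
Let $\mathcal X^-\to C$ be a family of ordinary GM threefolds over a smooth curve, and let $\mathcal X^+\to C$ be a family of opposite fourfolds. Then the spaces $\M^+(v)$ are the fibers of a proper algebraic space $\mathcal M\to C$, on which $\Pi$ acts. The stable locus is smooth over $C$. A positive multiple of the Bayer--Macr\`i class is represented by a line bundle $L$ on $\mathcal M$, which has positive degree on every curve in a fiber.
\end{proposition}

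\begin{proof}
The stability conditions of \cite{BLMS23} form a stability condition on $\Ku(\mathcal X^-)$ over $C$ by \cite[Theorem 23.1 and Section 26]{BLMNPS21}. By \cite[Theorem 21.24]{BLMNPS21}, the stack $\mathfrak N_m$ of semistable objects of class $m\kappa$ is of finite type and has a good moduli space $\mathcal N_m$, proper over $C$.

Let $\mathfrak M_m$ be the stack of objects $F$ of $\Ku(\mathcal X^+)$ with $\Forg(F)\in\mathfrak N_m$. Its fiber over a family $E$ is the scheme of linearizations of $E$. This is closed in the scheme of morphisms $E\to\Pi E$, which is affine over the base of the family because negative Ext groups vanish. So $\mathfrak M_m\to\mathfrak N_m$ is affine and of finite type. By \cite[Section 4]{Al13}, the stack $\mathfrak M_m$ has a good moduli space which is affine and of finite type over $\mathcal N_m$, and whose formation commutes with base change. Fixing the class $v$ defines an open and closed substack $\mathfrak M\subset\mathfrak M_2$. Let $\mathcal M$ be its good moduli space.

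We check the existence part of the valuative criterion. Let $R$ be a discrete valuation ring over $C$ with fraction field $K$, and let $F\in\mathfrak M(K)$. After extending $R$, the object $\Forg(F)$ extends to some $E\in\mathfrak N_2(R)$. Then $\Inf(E)\in\mathfrak M_4(R)$ has generic fiber $F\oplus\Pi F$. The stack $\mathfrak M_4$ has affine diagonal and a good moduli space, so it is $\Theta$-reductive \cite{AHH23}. Hence the filtration $F\subset F\oplus\Pi F$ extends over $R$, with semistable associated graded family. One of the graded pieces extends $F$.

Thus $\mathcal M$ is proper over $C$, and therefore finite over $\mathcal N_2$. Up to a positive multiple, the Bayer--Macr\`i class on $\mathfrak N_2$ is the determinant line bundle of a class orthogonal to $\kappa$. Every Jordan--H\"older factor has class proportional to $\kappa$, so this bundle descends to $\mathcal N_2$. It is positive on curves in the fibers by \cite[Theorem 21.25]{BLMNPS21}, and we take its pullback as $L$. The stable locus is smooth over $C$ by Mukai's theorem in families \cite[Theorem 1.4]{Pe22}.
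\end{proof}

In view of \cite[Corollary 6.5]{KP23}, this also shows that $\M^-(\kappa)$ and $\M^+(v)$ exist and are proper for every GM pair.

\subsection{The covering map}
The next lemma is a special case of the relation between equivariant objects and fixed loci studied in \cite{BO22,PPZ26,Liu26}.

\begin{lemma}\label{cover}
Every semistable object of class $\kappa$ is stable. A strictly semistable object of class $v$ has two Jordan--H\"older factors $F_1,F_2$, and each $\Forg(F_i)$ has class $\kappa$. The morphism $\M^-(\kappa)\to\M^+(v)$ induced by $\Inf$ has the following properties.
\begin{itemize}
\item[(a)] The preimage $\M^-(\kappa)^\circ$ of the stable locus is smooth of dimension $d+1$. It is an \'etale double cover of the fixed locus of $\Pi$ in the stable locus, and this cover is defined in families.
\item[(b)] A strictly semistable point has at most one preimage $E$. It satisfies $\dim\Ext^1(E,E)=d+2$ and $\dim\Ext^2(E,E)=1$.
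\end{itemize}
\end{lemma}

\begin{proof}
The first two claims hold because $Z$ is injective, $\kappa$ is primitive and $\Forg(v)=2\kappa$.

Let $E$ be stable of class $\kappa$. Then $\Ext^2(E,E)=\Hom(E,\Pi E)^\vee$, the higher Ext groups vanish, and $\chi(E,E)=-d$. If $E\cong\Pi E$, then $\Inf(E)$ is not simple by adjunction, so it is not stable. Conversely, let $F_1\subset\Inf(E)$ be a proper stable subobject of the same phase. Adjunction gives a non-zero map $\Forg(F_1)\to E$, which must be an isomorphism. Then $E\cong\Pi E$ and $\Inf(E)\cong F_1\oplus\Pi F_1$, and $E$ is recovered by applying $\Forg$ to either summand. This proves (b) and the first claim of (a).

Finally, an object of $\Ku(X^-)$ is an object of $\Ku(X^+)$ with a linearization, and $\Inf$ forgets the linearization. Over the fixed stable locus there is \'etale locally a universal family $F$ with $F\cong\Pi F$. Its linearizations form a $\mu_2$-torsor, on which scalar automorphisms of $F$ act trivially. These torsors glue to $\M^-(\kappa)^\circ$.
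\end{proof}

\section{The duality in families}

\subsection{GM varieties as linear sections of a join}
The following is a relative version of the duality theorem of \cite{KP23}. Using a join with a smooth quadric puts ordinary and special varieties in the same family.

\begin{proposition}\label{HPD}
Let $(n,n')$ be $(3,5)$, $(4,4)$ or $(5,5)$. There are families $\mathcal X$ and $\mathcal X'$ of GM varieties of dimensions $n$ and $n'$ over an irreducible variety $B$, and a $B$-linear equivalence $\Phi\colon\Ku(\mathcal X)\to\Ku(\mathcal X')$, with the following property.

For every GM variety $X$ of dimension $n$ with data $(V_6,V_5,A)$, and every point $[e]\in Y_A^{5-n'}\setminus\bp(V_5)$, there is $b\in B$ such that $X_b\cong X$ and $X'_b$ is the ordinary GM variety with data $(V_6^\vee,e^\perp,A^\perp)$.
\end{proposition}

\begin{proof}
\emph{The families.} Let $U$ be a non-degenerate quadratic space of dimension $r=n+n'$, with quadric $Q\subset\bp(U)$, and identify $U$ with $U^\vee$. Put $\Gr=\Gr(2,V_5)$ and $\Gr'=\Gr(2,V_5^\vee)$. Let
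$$J\subset\bp(V_{10}\oplus U)\quad\textup{and}\quad J'\subset\bp(V_{10}^\vee\oplus U)$$
be the joins of $Q$ with $\Gr$ and with $\Gr'$. For a subspace $W\subset V_{10}\oplus U$ of dimension $n+5$, the annihilator $W^\perp$ has dimension $n'+5$. Put
$$X_W=J\cap\bp(W)\quad\textup{and}\quad X'_W=J'\cap\bp(W^\perp).$$
Let $B$ be the open subset of the Grassmannian where these are smooth of the expected dimensions $n$ and $n'$, and are disjoint from $\Gr\sqcup Q$ and $\Gr'\sqcup Q$. Disjointness from $Q$ means that $W\cap U$ and $W^\perp\cap U$ are zero or non-isotropic lines. So both sections are GM varieties.

\emph{The equivalence.} The varieties $\Gr$ and $\Gr'$ are homologically projectively dual for the rectangular Lefschetz decompositions of length five with blocks $\mathcal B=\langle\sho,\shu^\vee\rangle$ and $\mathcal B'=\langle\shu,\sho\rangle$ \cite{Ku06}. The even-dimensional quadric $Q$ is homologically projectively self-dual \cite{KP21b}. Its Lefschetz decomposition has length $r-2$. The first two blocks are generated by $\sho$ and a spinor bundle, and the others by $\sho$.

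By \cite[Theorem 4.1]{KP21a}, the categorical joins $\mathcal J$ of $\Gr$ with $Q$, and $\mathcal J'$ of $\Gr'$ with $Q$, are homologically projectively dual. We use two facts from \cite[Section 3]{KP21a}.

First, $\mathcal J$ is an admissible subcategory of the derived category of the resolved join, and its orthogonal is supported over $\Gr\sqcup Q$. So its base change to the universal $\bp(W)$ over $B$ is $\Db(\mathcal X)$.

Second, $\mathcal J$ has length $r+3$, and its primitive components are the products of those of the factors, with indices $i_1+i_2+1$. Here $i_1=4$ and $i_2\in\{1,r-3\}$. Hence the Lefschetz component $\mathcal J_i$ is the pullback of $\mathcal B$ for $7\leq|i|\leq r+2$. The same statements hold for $\mathcal J'$.

The codimensions $n'+5$ and $n+5$ of $W$ and $W^\perp$ are at least $8$. The main theorem of homological projective duality over the base $B$ \cite[Theorem 2.24]{KP21a} thus gives
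\begin{align*}
\Db(\mathcal X)&=\langle\mathcal C,\mathcal B(1),\dots,\mathcal B(n-2)\rangle,\\
\Db(\mathcal X')&=\langle\mathcal B'(2-n'),\dots,\mathcal B'(-1),\mathcal C'\rangle,
\end{align*}
with a $B$-linear equivalence $\mathcal C\cong\mathcal C'$. Twists and mutations, which are $B$-linear, identify $\mathcal C$ and $\mathcal C'$ with the Kuznetsov components.

\emph{The fibers.} Present $X$ by $(W,p,q)$, where $q$ corresponds to $e$. By \eqref{kernel}, the form $q$ has rank $(n+5)-(5-n')=r$, so we may identify $W/\ker q$ with $U$. Together with $p$, the quotient map embeds $W$ into $V_{10}\oplus U$, and $X_W=X$. This variety misses $Q$ because $\ker p$ is zero or non-isotropic. It misses $\Gr$ because a point of $X\cap\bp(\ker q)$ would be singular on $X$.

As $W\to U$ is surjective, $W^\perp\to V_{10}^\vee$ is injective, so $X'_W$ is of ordinary type. Formula \eqref{lagrangian} becomes
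$$A=\{(\alpha,\xi)\mid(\alpha,u)\in W\textup{ and }(\xi,u)\in W^\perp\textup{ for some }u\in U\},$$
which is symmetric in $W$ and $W^\perp$. Thus the Lagrangian of $X'_W$ is obtained from $A$ by exchanging the two summands. Since $A$ is Lagrangian, the result is $A^\perp$ up to a sign on one summand. So $X'_W$ has data isomorphic to $(V_6^\vee,e^\perp,A^\perp)$, and it is smooth of dimension $n'$ by Theorem~\ref{DK}. It misses $\Gr'\sqcup Q$ for the same reasons as before, so $[W]\in B$.
\end{proof}

Call $\kappa_1,\kappa_2$ in dimensions three and five, and $\Lambda_1,\Lambda_2$ in dimension four, the \emph{distinguished classes}.

\begin{corollary}\label{constant}
The pairings between the images under $\Phi_b$ of the distinguished classes of $X_b$ and the distinguished classes of $X'_b$ do not depend on $b$.

Consequently, let $X_1$ and $X_2$ have the same dimension $n\in\{3,4,5\}$ and isomorphic Lagrangians, and suppose that $\Num(\Ku(X_1))$ has rank two. Then some equivalence $\Ku(X_1)\cong\Ku(X_2)$ preserves each distinguished class.
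\end{corollary}

\begin{proof}
A non-zero multiple of each distinguished class is represented over all of $B$ by the projection of a complex pulled back from the Grassmannian. The first claim follows because Euler characteristics are constant in families.

For the second, identify the two Lagrangians and choose $[e]\in Y_A^{5-n'}$ outside the two hyperplanes $\bp(V_5(X_i))$. This is possible because $Y_A^0$ is open and $Y_A^1$ is dense in an integral sextic. We obtain $b_1,b_2\in B$ with $X_{b_i}\cong X_i$ and $X'_{b_1}\cong X'_{b_2}$. The equivalences $\Phi_{b_1}$ and $\Phi_{b_2}$ have the same matrix, so $\Phi_{b_2}^{-1}\Phi_{b_1}$ is as required.
\end{proof}

\subsection{The very general case and the numerical action}

\begin{proposition}\label{generic}
For every GM pair with very general Lagrangian $A$, one has $\M^+(v)\cong\tilde D_A^{\geq d}$.
\end{proposition}

\begin{proof}
Suppose first that $X^+$ is a very general fourfold. All stability conditions on $\Ku(X^+)$ lie in one $\grp$-orbit \cite[Proposition 4.13]{FGLZ24}. By Lemma~\ref{classes}, the claim is then \cite[Theorem 1.1]{GLZ24} for $d=1$ and \cite[Corollary 1.3]{KKM24} for $d=2$.

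The sign in $v_1\pm v_2$ does not matter here. Indeed, the reflection in $v_2$ is a Hodge isometry of the Mukai lattice exchanging the two classes. So the two moduli spaces, which are of $K3^{[3]}$-type, are birational by \cite[Theorem 1.5]{PPZ22} and \cite[Section 9]{Ma11}. They have Picard rank one and are therefore isomorphic.

A very general $A$ is the Lagrangian of some very general fourfold. By Corollary~\ref{constant} with $n=4$, the claim holds for every fourfold with Lagrangian $A$, ordinary or special. Both kinds exist, so it holds for some pair with $\dim X^-=5$ and some pair with $\dim X^-=3$. Corollary~\ref{constant} with $n=5$ and $n=3$ gives it for all pairs.
\end{proof}

\begin{proposition}\label{existence}
The ``only if'' statements of Theorem~\ref{duality} hold.
\end{proposition}

\begin{proof}
Let $n\in\{3,5\}$ and $n'=5$. Take a point $b\in B$ provided by Proposition~\ref{HPD} for a very general $A$. If $\Phi_b(\kappa_1)=\pm\kappa'_1$, then Proposition~\ref{generic} gives $\tilde Y^{\geq1}_{A^\perp}\cong\tilde Y^{\geq1}_A$, contrary to Theorem~\ref{EPW}(c). Being an isometry, $\Phi_b$ must exchange the two classes up to signs. By Corollary~\ref{constant}, it does so for every $b\in B$.

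Now let $X$ and $X'$ have odd dimensions. If their Lagrangians are isomorphic, choose $[e]\in Y_A^0$ outside both hyperplanes. Each of $\Ku(X)$ and $\Ku(X')$ is then equivalent to the Kuznetsov component of the same fivefold $X''$, by an equivalence exchanging the classes. This proves (a). If $A'\cong A^\perp$, construct $X''$ from $X$ in the same way and apply (a) to $X''$ and $X'$. This proves (b). The even-dimensional case follows from Theorem~\ref{equivariant}(c).
\end{proof}

\section{Double EPW sextics and cubes as Bridgeland moduli spaces}
Every $A$ is the Lagrangian of an ordinary threefold, because $Y^2_{A^\perp}\neq\varnothing$. By Proposition~\ref{existence}, it therefore suffices to prove Theorem~\ref{main} when $X^-$ is an ordinary threefold and $X^+$ is a special fourfold. We assume this in the present section.

\subsection{The strictly semistable objects}

\begin{proposition}\label{factors}
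The Jordan--H\"older factors $F_1,F_2$ of a strictly semistable object of class $v$ are spherical. They satisfy $F_2\cong\Pi F_1\not\cong F_1$ and $\dim\Ext^1(F_1,F_2)=d+2$.
\end{proposition}

\begin{proof}
Let $w$ be the class of $F_1$. Since $\Forg(w)=\kappa$, adjunction gives $\langle w,v_i\rangle=\langle\kappa,\kappa_i\rangle$ and $\langle w,v\rangle=d$. The Gram determinant of $v_1,v_2,w$ is thus $4w^2-2d$. It is non-zero because $w^2$ is even. The orthogonal of $v_1,v_2$ in $\Num(\Ku(X^+))$ is negative definite, so the determinant is negative and $w^2\leq0$. Stability gives $w^2\geq-2$.

Suppose that $w^2=0$. Then $v_1,v_2,w$ span a lattice of discriminant $2d\in\{2,4\}$. It is primitive in the Mukai lattice, because there is no even unimodular lattice of rank three. The orthogonal of $v_1,v_2$ in the Mukai lattice is the vanishing cohomology of $X^+$ up to sign and twist \cite[Proposition 3.1]{Per19}. So the period of $X^+$ lies on a Heegner divisor of discriminant $2$ or $4$. No smooth GM fourfold has such a period, by \cite[Theorem 1.3]{OG15} and \cite[Section 5]{DK19}. Hence $w^2=-2$.

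The class of $F_2$ is $v-w=\Inf\,\Forg(w)-w=\Pi w$. So $\chi(F_2,\Pi F_1)=2$, and stability and Serre duality give $F_2\cong\Pi F_1$. Finally $\langle w,v-w\rangle=d+2$, which implies the other claims.
\end{proof}

\subsection{The singularities of the moduli space}

\begin{proposition}\label{local}
At a strictly semistable point, $\M^+(v)$ is formally isomorphic to the cone of traceless $(d+2)\times(d+2)$ matrices of rank at most one, at its vertex. In particular, $\M^+(v)$ is normal with Gorenstein canonical singularities, and its smooth locus is the stable locus.
\end{proposition}

\begin{proof}
Let $F=F_1\oplus F_2$ and $V=\Ext^1(F_1,F_2)$. By Proposition~\ref{factors}, one has $\Ext^1(F,F)=V\oplus V^\vee$, and $T=\Aut(F)=\mathbb G_m^2$ acts on the summands by opposite non-trivial characters. Choose dual coordinates $x_i,y_i$ for $1\leq i\leq d+2$. By \cite{AHR20}, the completed local ring of $\M^+(v)$ is $R^T$, where
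$$R=\bc[[x,y]]/I$$
is the $T$-equivariant miniversal deformation ring of $F$.

The quadratic terms of the elements of $I$ are spanned by the components of the Yoneda square. By Serre duality, these span the line generated by $\sum x_iy_i$. So $I$ contains an invariant series $f$ with this leading term. Every monomial of $f$ involves some $x_i$. Hence, after an equivariant change of the coordinates $y_i$, we have $f=\sum x_iy_i$. The ring $\bc[[x,y]]/(f)$ is a domain of dimension $2d+3$.

A non-split extension of $F_1$ by $F_2$ is simple and semistable, and it degenerates to $F$. At a simple object, the moduli stack is smooth of dimension $v^2+1=2d+1$ \cite[Theorem 1.4]{Pe22}. Therefore $\dim R\geq2d+1+\dim T=2d+3$, which forces $I=(f)$.

The invariants of $R$ are generated by the entries of the matrix $(x_iy_j)$, and they define the asserted cone. This cone is normal, is singular at its vertex, and has the crepant resolution $T^*\bp^{d+1}$.
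\end{proof}

\subsection{Specialization and identification}
The following variant of the theorem of Matsusaka and Mumford \cite{MM64} is well known for projective families. We include a proof because $\mathcal M$ is so far only an algebraic space.

\begin{lemma}\label{separated}
Let $\mathcal Y_1,\mathcal Y_2$ be flat proper algebraic spaces over a smooth curve, whose closed fibers are integral with Gorenstein canonical singularities. Let $L_i$ be a line bundle on $\mathcal Y_i$ of positive degree on every curve in a fiber. If the generic fibers have trivial canonical bundle, then every isomorphism between them which matches $L_1$ with $L_2$ extends to an isomorphism $\mathcal Y_1\cong\mathcal Y_2$.
\end{lemma}

\begin{proof}
Localize at a point of the curve, with parameter $t$ and special fibers $Y_i$. The spaces $\mathcal Y_i$ are normal and Gorenstein. The pairs $(\mathcal Y_i,Y_i)$ are purely log terminal by inversion of adjunction \cite[Theorem 5.50]{KM98}.

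Choose generators $\Omega_i$ of $\omega_{\mathcal Y_i}(Y_i)$ which agree on the generic fiber up to a power of $t$. By symmetry we may assume $\Omega_2=t^a\Omega_1$ with $a\geq0$. If the divisor $Y_2$ were exceptional over $\mathcal Y_1$, then $\Omega_1$ would have no pole along it, and neither would $\Omega_2$. But $\Omega_2$ has a simple pole along $Y_2$. So $\mathcal Y_1\dashrightarrow\mathcal Y_2$ is an isomorphism in codimension one.

Since the $Y_i$ are principal, the $L_i$ are represented by Cartier divisors $H_i$ which are strict transforms of each other. Let $p_1,p_2$ be the projections from the normalized graph, and put $\Delta=p_1^*H_1-p_2^*H_2$. This divisor is exceptional for both projections. Moreover $\Delta$ is $p_2$-nef and $-\Delta$ is $p_1$-nef. The negativity lemma \cite[Lemma 3.39]{KM98}, which is \'etale local on the target, gives $\Delta=0$.

By positivity, a curve contracted by one projection is contracted by the other. As $(p_1,p_2)$ is finite, there is no such curve. Hence both projections are finite and birational, so they are isomorphisms.
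\end{proof}

We now choose a family. The Lagrangians without decomposable vectors which meet $\wedgep^3V_5$ in dimension two form an irreducible variety, and it contains a member of every isomorphism class. So there is a family $(A_t)_{t\in C}$ in this variety, over a smooth irreducible affine curve, which contains
\begin{itemize}
\item the given Lagrangian $A$;
\item a very general Lagrangian;
\item a Lagrangian $A_{t_1}$ with $D^{\geq d+2}_{A_{t_1}}\neq\varnothing$, which will be used in Section~\ref{odd}.
\end{itemize}
All but countably many $A_t$ are then very general. After shrinking $C$ around these three points, the determinant bundle is trivial. Formula \eqref{lagrangian} determines a family of ordinary threefolds and the family of their opposite fourfolds. Let $\mathcal Y$ and $\mathcal M$ be the spaces given by Lemma~\ref{EPW-family} and Proposition~\ref{relative}.

\begin{proposition}\label{even}
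After a finite base change of $C$, there is an isomorphism $\mathcal M\cong\mathcal Y$ over $C$. It identifies $\Pi$ with the covering involution, and on each fiber it identifies $L$ with a positive rational multiple of $\sho(1)$.
\end{proposition}

\begin{proof}
Let $\mathcal M'\subset\mathcal M$ be the schematic closure of the generic fiber. It is flat over $C$ and contains the stable locus, since that locus is smooth over $C$. By Proposition~\ref{local}, each fiber of $\mathcal M$ is reduced with dense stable locus. So $\mathcal M'$ and $\mathcal M$ have the same fibers. Flatness of $\mathcal M'$ and Nakayama's lemma give $\mathcal M'=\mathcal M$.

The very general fiber is non-empty and connected by Proposition~\ref{generic}. By Stein factorization, so is every fiber. The fibers are normal and therefore integral.

A very general fiber has Picard group $\bz$, so $L$ is ample on it, and hence on the generic fiber. For some $a,b>0$, there are uncountably many $t$ with $(\mathcal M_t,L^a)\cong(\mathcal Y_t,\sho(b))$. The scheme of polarized isomorphisms is of finite type over an open subset of $C$, so it has a point over a finite extension of $\bc(C)$. After the corresponding base change, Lemma~\ref{separated} applies, by Theorem~\ref{EPW}(b) and Proposition~\ref{local}.

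The involution $\Pi$ is non-trivial on each fiber by Lemma~\ref{cover}(a). By Theorem~\ref{EPW}(c), it equals the covering involution on very general fibers. These are dense, so the two involutions agree.
\end{proof}

This proves the assertions of Theorem~\ref{main} about the middle column.

\section{Double EPW surfaces and threefolds as Bridgeland moduli spaces}\label{odd}

\subsection{Reduction to an \'etale cover}
Consider any GM pair. Under $\M^+(v)\cong\tilde D_A^{\geq d}$, the stable locus is the smooth locus, and the fixed locus of $\Pi$ in it is $D_A^{d+1}$. So Lemma~\ref{cover} gives an \'etale double cover
\begin{equation}\label{modular}
\M^-(\kappa)^\circ\longrightarrow D_A^{d+1}.
\end{equation}

\begin{proposition}\label{normal}
The space $\M^-(\kappa)$ is the normalization of $D_A^{\geq d+1}$ in the cover \eqref{modular}. If $D_A^{\geq d+2}\neq\varnothing$, then this cover is non-trivial.
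\end{proposition}

\begin{proof}
The strictly semistable points of $\M^+(v)$ correspond to the points of the finite set $D_A^{\geq d+2}$. By Lemma~\ref{cover}(b), the complement of $\M^-(\kappa)^\circ$ is finite. Near each of its points, $\M^-(\kappa)$ is cut out by one equation in a smooth germ of dimension $d+2$. The equation is non-zero because $\M^-(\kappa)^\circ$ has dimension $d+1$.

Thus $\M^-(\kappa)$ has pure dimension $d+1\geq2$ and at most isolated hypersurface singularities, so it is normal. It is proper and quasi-finite over $D_A^{\geq d+1}$, which proves the first claim. If \eqref{modular} were trivial, then $\M^-(\kappa)$ would consist of two disjoint copies of $D_A^{\geq d+1}$. But a point of $D_A^{\geq d+2}$ has at most one preimage.
\end{proof}

\subsection{Descent to the generic point}

\begin{proposition}\label{descent}
If $A$ is very general, then the cover \eqref{modular} is either trivial or defined by $\eta_{d+1}$.
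\end{proposition}

\begin{proof}
Let $\Bbbk$ be as in Lemma~\ref{torsion}. By Proposition~\ref{existence} we may use any GM pair with Lagrangian $A$, so we take a hyperplane $V_5$ defined over $\bq$. Then $A\cap\wedgep^3V_5=0$, and $A$ is the graph of a quadratic form on $V_{10}$ defined over $\Bbbk$. The fivefold $X^-$, the sixfold $X^+$ and the functors $\Inf$, $\Forg$, $\Pi$ are therefore defined over $\Bbbk$. The moduli spaces $\M^-(\kappa)$ and $\M^+(v)$ consist of stable objects. They are open in the algebraic spaces of simple complexes without negative self-extensions on $X^-$ and $X^+$, which are defined over $\Bbbk$ \cite{Li06}.

We claim that each $\gamma\in\Aut(\bc/\Bbbk)$ preserves these open subspaces. It induces an exact, semilinear autoequivalence of $\Ku(X^-)$ commuting with $\Pi$. This fixes $\kappa_1$ and $\kappa_2$, since multiples of these classes come from the Grassmannian. So $\gamma$ takes our stability condition to a $\Pi$-invariant one with the same central charge. By Theorem~\ref{stability}, the two differ by a shift $[2i]$. The objects in $\M^-(\kappa)$ form a non-empty bounded family, and $\gamma$ preserves the degrees in which a complex has cohomology. Hence $i=0$. The induced stability condition on $\Ku(X^+)$ is then preserved as well, which proves the claim.

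It follows that both moduli spaces and the morphism between them descend to $\Bbbk$. By Theorem~\ref{EPW}(c), the composite $\M^+(v)\cong\tilde D_A^{\geq d}\to D_A^{\geq d}$ does not depend on the choice of the isomorphism. So it commutes with every $\gamma$ and descends too.

Therefore \eqref{modular} is defined over $\Bbbk$, and so is the associated $2$-torsion line bundle. Lemma~\ref{torsion} finishes the proof.
\end{proof}

\subsection{The identification}

\begin{proposition}\label{odd-main}
For every GM pair, the cover \eqref{modular} is the one defined by $\eta_{d+1}$.
\end{proposition}

\begin{proof}
It suffices to treat the fibers of the family in Proposition~\ref{even}. The relative stratum $\mathcal D^{d+1}$ is the fixed locus of $\Pi$ in the stable locus of $\mathcal M$. It is smooth over $C$, with irreducible fibers. It carries two $\mu_2$-torsors: the torsor $P$ of Lemma~\ref{cover}(a), and the torsor $P'$ defined by $\eta_{d+1}$.

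A $\mu_2$-torsor on $\mathcal D^{d+1}$ which is trivial on infinitely many fibers is trivial on all of them. Indeed, its geometric generic fiber is disconnected by constructibility. So it has a rational section after a finite base change of $C$. The section extends because $\mathcal D^{d+1}$ is normal and the torsor is finite over it.

By Proposition~\ref{normal}, the torsor $P$ is non-trivial on the fiber over $t_1$. Hence it is trivial on only finitely many fibers. By Proposition~\ref{descent}, the torsors $P$ and $P'$ are then isomorphic on infinitely many fibers. Applying the previous paragraph to their difference shows that they are isomorphic on every fiber.
\end{proof}

Propositions~\ref{normal} and~\ref{odd-main} give $\M^-(\kappa)\cong\tilde D_A^{\geq d+1}$ over $D_A^{\geq d+1}$. This completes the proof of Theorem~\ref{main}.

\section{The conjecture and further consequences}

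\subsection{Partners and duals}

\begin{proof}[Proof of Theorem~\ref{duality}]
By Proposition~\ref{existence}, only the ``if'' statements remain. An equivalence as in the statement identifies the invariant stability conditions up to $\grp$, and commutes with $\Pi$. In case (a), it therefore identifies the quotients by $\Pi$ of $\M^+(v_2)$ and $\M^+(v'_2)$. By Theorem~\ref{main}, these are $Y_A^{\geq1}$ and $Y_{A'}^{\geq1}$. In case (b), the classes $v_1$ and $v'_2$ give $Y_{A^\perp}^{\geq1}\cong Y_{A'}^{\geq1}$. We conclude by Theorem~\ref{EPW}(d).
\end{proof}

Taking $X'=X$ gives the case which the duality theorem of \cite{KP23} alone does not detect.

\begin{corollary}
The Kuznetsov component of an odd-dimensional GM variety has an autoequivalence exchanging $\kappa_1$ and $\kappa_2$ up to signs if and only if $A\cong A^\perp$.
\end{corollary}

Two double EPW sextics are isomorphic as polarized varieties exactly when their Lagrangians are isomorphic \cite{OG16}. So Theorem~\ref{duality} proves \cite[Conjecture 1.4]{LZ25}, and \cite[Propositions 1.5 and 1.6, Corollary 1.7]{LZ25} hold unconditionally.

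\subsection{The deepest strata}
The finite EPW strata also have a modular meaning.

\begin{corollary}
For every GM pair, the points of $D_A^{\geq d+2}$ correspond bijectively to the unordered pairs $\{F,\Pi F\}$ of stable objects in $\Ku(X^+)$, of a fixed phase, such that $\Forg(F)$ has class $\kappa$. All such objects are spherical.
\end{corollary}

\begin{proof}
By Proposition~\ref{factors}, the map $F\mapsto F\oplus\Pi F$ identifies these pairs with the strictly semistable points of $\M^+(v)$. By Proposition~\ref{local} and Theorem~\ref{main}, those are the singular points of $\tilde D_A^{\geq d}$.
\end{proof}

\subsection{GM surfaces}
For a strongly smooth GM surface $(S,H)$, the stability condition $\sigma_S=\sigma_{H/5,-2H/5}$ is $\Pi$-invariant \cite[Proposition 6.2]{Liu26}. So Theorem~\ref{main} specializes as follows.

\begin{corollary}
For every strongly smooth GM surface $S$ with Lagrangian $A$, one has
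\begin{gather*}
\M_{\sigma_S}(1,0,-1)\cong\tilde Y^{\geq1}_{A^\perp},\qquad\M_{\sigma_S}(-2,H,-2)\cong\tilde Y^{\geq1}_A,\\
\M_{\sigma_S}(-1,H,-3)\cong\M_{\sigma_S}(3,-H,1)\cong\tilde Z^{\geq2}_A.
\end{gather*}
\end{corollary}

\begin{remark}\label{sharp}
A smooth GM surface which is not strongly smooth has a divisor $E$ with $E^2=0$ and $E\cdot H=4$; see \cite[Section 2.1]{LZ25}. The formula for the central charge of $\sigma_S$ is
$$Z(r,\Delta,s)=-\tfrac15(3r+2\Delta\cdot H+5s)+\tfrac15(4r+\Delta\cdot H)\sqrt{-1}.$$
It vanishes on the Mukai vector $(1,-E,1)$ of the spherical sheaf $\sho_S(-E)$. So $\sigma_S$ is not a stability condition in this case, and the corollary covers every GM surface on which $\sigma_S$ is defined.
\end{remark}

\end{document}
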